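# Forks and Tip-Offs: The Decidability Frontier for Strategic Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logics for strategic hyperproperties quantify over strategies that act on different executions and therefore have different information. We determine exactly which ways of quantifying such strategies admit model checking. A *quantified architecture* fixes a quantifier prefix over processes and the channels each process observes. We prove that its LTL model checking problem is decidable if and only if it contains neither a *fork* nor a *tip-off*, two patterns that can be detected in polynomial time. For the prefix ∃\*∀\*, this is the information-fork theorem of Finkbeiner and Schewe. With further alternations, some non-hierarchical architectures become decidable, while a single hidden channel can cause undecidability. As an application, we classify all prenex quantifier shapes of Hyper Strategy Logic. The decidable shapes are exactly those that resolve their paths one after another, as HyperATL\* does, possibly sharing strategies in the block where two paths meet.

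## 1. Introduction

A hyperproperty [CS10] constrains several executions of a system at once. In a multi-agent system these executions arise from strategies, and Beutner and Finkbeiner's logic HyperATL\* [BF23] quantifies over them. For example,

$$\langle\!\langle A\rangle\!\rangle\pi.\ \langle\!\langle A'\rangle\!\rangle\pi'.\ \Box(o_\pi\leftrightarrow o_{\pi'})$$

abbreviates four strategy quantifiers $\exists x\,\forall e\,\exists x'\,\forall e'$. The first two play the game that produces $\pi$, and the last two produce $\pi'$. Each strategy observes only its own game, but is chosen with knowledge of all strategies to its left. Model checking is decidable for every LTL body. With the prefix $\exists x\,\exists x'\,\forall e\,\forall e'$, we instead obtain the undecidable problem of distributed synthesis [PR90].

Decidability thus depends on the order of the quantifiers and on what the strategies observe. It is known to hold if the games are resolved one at a time [BF23, BF24], or if inner strategies observe at least as much as outer ones [FS10, BMM+21]. To our knowledge, the exact boundary was known only for the prefix ∃\*∀\*, where it is given by information forks [FS05]. We determine it for every prefix.

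Three examples show what alternation adds. In each, the processes run in lockstep and write one channel each. Everybody observes every channel unless stated otherwise.

**Example 1: A Tip-Off.** Take $\exists x\,\forall y\,\exists z$ and hide the channel of $z$ from $y$. The late process $z$ can then tell its early ally $x$ something behind the back of $y$. This architecture is undecidable.

**Example 2: Decidability Without Hierarchy.** Take $\exists x\,\forall y\,\exists v\,\forall z$ and again hide the channel of $z$ from $y$. The outermost process still observes more than the next one. Yet the architecture is decidable, whether or not $v$ observes $z$.

**Example 3: A Secret Without a Private Channel.** Combine the two variants of Example 2. Take $\exists x\,\forall y\,\exists u\,\exists d\,\forall z$ and hide the channel of $z$ from $y$ and $u$. This is undecidable, although $y$ observes everything its opponents write. The process $u$ can store a secret in the answer it *would* give to an alarm. By threatening to raise that alarm, $d$ forces $z$ to pass the secret to $x$.

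**Contributions.**

- We give a polynomial-time criterion that separates the decidable from the undecidable quantified architectures (Theorem 3.4).
- On the decidable side, we give one algorithm for all ω-regular specifications.
- On the other side, we prove undecidability for each fixed architecture, with one-bit channels and LTL specifications.
- We derive the exact decidability frontier for prenex Hyper Strategy Logic (Theorem 4.1).

**Structure.** Section 2 recalls the automata theory we use. Section 3 states the main theorem, and Section 4 applies it to strategic hyperproperties. Sections 5 and 6 prove its two directions. Section 7 discusses related work.

## 2. Preliminaries

**Traces.** For a set $V$ of channels with finite alphabets, $\Sigma_V$ is the product of these alphabets. A *trace* is a word in $\Sigma_V^\omega$. The ω-regular sets of traces are effectively closed under Boolean operations and projection. They are recognized by deterministic parity automata, which accept if the least color seen infinitely often is even. Every first-order property of traces can be translated into LTL [Kam68].

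**Tree Automata.** A *tree* is a map $T:D^*\to\Lambda$, where $D$ and $\Lambda$ are finite. An alternating parity tree automaton maps each state and label to a positive Boolean formula over pairs of a state and a direction. Its language is called *regular*. If $|D|=1$, trees are words and regular means ω-regular.

**Theorem 2.1** ([EJ91, MS95])**.** *Parity games are determined. Alternating parity tree automata can effectively be complemented and converted into nondeterministic ones.*

## 3. Quantified Architectures

**Definition 3.1.** A *quantified architecture* $\mathcal A$ consists of a finite set $P$ of processes and a finite set of channels. The processes are partitioned into nonempty *blocks* $B_1,\dots,B_m$, which are alternately existential and universal, starting with either. Each channel has one *writer* and a set of *observers* that includes the writer. Each process writes at least one channel.

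We write $b(p)$ for the index of the block of $p$, and $B_{\ge k}$ for $B_k\cup\dots\cup B_m$ (similarly $B_{>k}$ and $B_{<k}$). We call $p$ *earlier* than $q$, and $q$ *later* than $p$, if $b(p)<b(q)$. Processes with the same quantifier are *allies*, and otherwise *opponents*.

**Semantics.** Fix a finite alphabet for each channel. A *strategy* for $p$ maps each finite history of the channels that $p$ observes to the next letters on the channels it writes. All processes move simultaneously, so one strategy per process determines one trace, the *outcome*.

For a specification $\psi$, let $\mathcal A\models\psi$ be the sentence that quantifies the strategies block by block and asserts that the outcome satisfies $\psi$. *Model checking for $\mathcal A$* asks, given the alphabets and $\psi$, whether this sentence holds.

We read the sentence as a game with $m$ turns between an existential and a universal *side*. Exchanging all quantifiers and negating $\psi$ negates the sentence. We call this *duality*.

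**Routes.** A *route* from $p_0$ to $p_\ell$ is a sequence $p_0,c_1,p_1,\dots,c_\ell,p_\ell$, where $\ell\ge0$ and the channel $c_j$ is written by $p_{j-1}$ and observed by $p_j$. We then call $p_\ell$ *reachable* from $p_0$. The route is *hidden from* $y$ if $y$ observes none of its channels.

**Definition 3.2.** Let $Y$ be a set of allies, and let $B_k$ be a block of their opponents that is later than all of them. A *source of level $k$ hidden from $Y$* is one of the following.

- A *direct source* is a channel written in $B_k$ that no member of $Y$ observes.
- An *audited source* consists of a *keeper* $u$, a *recorder* $w$ and an *auditor* $d$, all in $B_{\ge k}$, such that:
  - **(A1)** $u$ has the quantifier of $B_k$, the processes $w$ and $d$ are opponents, $b(u)\le b(w)$, and $u$ or $d$ lies in $B_k$;
  - **(A2)** a *record route* of positive length starts in $w$, is hidden from $Y$ and from $u$, and ends in $d$ unless $d$ is later than $w$;
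  - **(A3)** an *alarm route* leads to $u$ from a process that is earlier than neither $w$ nor $d$.

**Definition 3.3.** A *leak past $y$ to $x$* consists of a source of some level $k$ hidden from $y$ and a *delivery route* from a process in $B_{\ge k}$ to $x$ that is hidden from $y$.

- A *tip-off* is a leak past $y$ to an earlier opponent of $y$.
- A *fork* consists of two allies $p,q$, a leak past $p$ to $q$, and a leak past $q$ to $p$. The two leaks must either both have direct sources or share one source hidden from $\{p,q\}$.

An architecture is *tame* if it has neither a tip-off nor a fork.

**Theorem 3.4.** *If $\mathcal A$ is tame, then model checking for $\mathcal A$ is decidable for all ω-regular specifications, uniformly in $\mathcal A$. Otherwise it is undecidable, already for LTL specifications and binary alphabets.*

Tameness can be checked in polynomial time by enumerating a constant number of processes and solving reachability problems.

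Example 1 has a tip-off with a direct source. In Example 2, the only possible source is the channel of $z$, hidden from $v$, and it yields neither pattern. Example 3 has a tip-off with the audited source $(u,z,d)$.

**Remark 3.5.** With two blocks there are no tip-offs and no audited sources, and our forks are the information forks of [FS05]. Audited sources can also be ignored if every process writes a channel that nobody else observes, because direct sources then exist at every admissible level.

## 4. Strategic Hyperproperties

Hyper Strategy Logic (HyperSL) [BF24] makes the strategy quantifiers of HyperATL\* explicit. It is interpreted on finite concurrent game structures with states $S$, initial state $s_0$, agents $\Xi$, moves $\mathcal M$ and transition function $\delta:S\times\mathcal M^\Xi\to S$. A prenex formula has the form

$$Q_1x_1\cdots Q_nx_n.\ \psi[\pi_1:\beta_1,\dots,\pi_r:\beta_r].$$

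The variables range over strategies $S^+\to\mathcal M$. The *profile* $\beta_j$ assigns a variable to each agent, and $\pi_j$ is the resulting play. The LTL body $\psi$ refers to the state labels on all these paths.

The *shape* of the formula is everything except $\psi$. We may assume that the profiles are distinct and that every variable occurs in one. Number the maximal blocks of equal quantifiers. Let $\mathrm{first}(\pi)$ and $\mathrm{last}(\pi)$ be the first and last block that contains a variable of $\pi$. The shape is *sequential* if any two distinct paths satisfy

$$\mathrm{last}(\pi)\le\mathrm{first}(\pi')\quad\text{or}\quad\mathrm{last}(\pi')\le\mathrm{first}(\pi).$$

**Theorem 4.1.** *Model checking the HyperSL formulas of a fixed shape is decidable if and only if the shape is sequential.*

For example, $\exists x\forall y\exists z.\,\psi[\pi:(x,y),\pi':(y,z)]$ is decidable, and $\exists x\forall y\exists z.\,\psi[\pi:(x,z),\pi':(y,y)]$ is not.

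Call an architecture *grouped* if its processes are partitioned into groups and each channel is observed either by its writer alone or by exactly the group of its writer. We define first, last and sequential for groups as for paths.

**Lemma 4.2.** *A sequential grouped architecture is tame. A non-sequential one in which every channel is observed by its whole group is not tame.*

*Proof.* A route between distinct processes that is hidden from $y$ lies in a group that does not contain $y$. A tip-off therefore gives a group $\pi$ and a process $y\notin\pi$ with

$$\mathrm{first}(\pi)<b(y)<\mathrm{last}(\pi),\tag{1}$$

which contradicts sequentiality.

Next consider a fork with $b(p)\le b(q)$, $p\in\pi$ and $q\in\pi'$. The leak past $q$ gives $\pi\ne\pi'$ and $\mathrm{last}(\pi)>b(q)$. Sequentiality then forces $\mathrm{last}(\pi')\le b(p)$, so $b(p)=b(q)$. The other leak now gives $\mathrm{last}(\pi')>b(p)$, a contradiction.

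For the second claim, suppose first that (1) holds for some $\pi$ and some $y\notin\pi$. Take $b(y)$ minimal. Then $\pi$ contains a process $x\in B_{b(y)-1}$. Let $z\in\pi$ lie in block $\mathrm{last}(\pi)$, and let $v\in B_{b(y)+1}$. If $v$ is outside the group of $y$, or if $z$ is an opponent of $y$, then the channel of $v$, respectively $z$, is a direct source hidden from $y$. The route from $z$ to $x$ completes a tip-off.

Otherwise $x$ and $v$ form a fork. The channel of $z$ gives a leak past $v$ to $x$. The channel of $y$ gives a leak past $x$ to $v$, with a route of length zero.

If (1) never holds, two groups that violate sequentiality must both have first block $j$ and last block $j+1$ for some $j$. Their members in $B_j$ form a fork. ∎

*Proof of Theorem 4.1.* We use one group per path $\pi$. It has a process $(x,\pi)$, in the block of $x$, for each variable $x$ of $\pi$.

*Non-sequential shapes.* Give each process one binary channel that its group observes. By Lemma 4.2 and Theorem 3.4, this architecture is undecidable.

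Consider the game structure whose moves are pairs of a variable name and a bit. The first transition stores the vector of names in the state. If this vector is the profile of $\pi$, later states also display the latest bit of each variable of $\pi$. If every variable first plays its own name, the paths enter disjoint parts of the structure. A strategy for $x$ is then an independent family of strategies for the processes $(x,\pi)$.

For a specification $\psi$ of the architecture, use the following body: if all universal variables first play their own names, then so do all existential variables, and $\psi$ holds on the displayed bits. The resulting formula is equivalent to $\mathcal A\models\psi$.

*Sequential shapes.* Let $(x,\pi)$ write moves on a private channel. Add to each group a process in block $\mathrm{last}(\pi)$ that writes states on a channel that the group observes. By Lemma 4.2, this architecture is tame.

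The added process *errs* if the state it writes is not the successor of the previous state (initially $s_0$) under the current moves. A variable *errs* if two of its processes choose different moves after equal state histories. We specify that, unless the universal side errs, the existential side does not err and $\psi$ holds on the state sequences.

We claim that the side that wins the HyperSL formula wins this sentence. It uses the same strategy for all processes of one variable. Its state writers know all strategies of their groups and compute the correct successors. So it never errs.

To apply its winning responses, it must merge the strategies of the processes $(y,\pi)$ of an opposing variable $y$ in block $j$. By sequentiality, at most one of the paths concerned has $\mathrm{last}(\pi)>j$. For each of the others, the state sequence that results from correct successors is already determined. On a prefix of such a sequence, let the merged strategy follow the corresponding process, taking the first in case of conflict. Elsewhere, let it follow the remaining process, if there is one. Unless the opposing side errs, the state sequences in the outcome are exactly the plays of the merged strategies. ∎

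## 5. Automata-Based Model Checking

For the induction we allow *parameter channels*. They have no writer or observer and carry an infinite word that is fixed before all quantifiers.

**Proposition 5.1.** *If $\mathcal A$ is tame and $\psi$ is ω-regular, the set of parameter words for which $\mathcal A\models\psi$ is effectively ω-regular.*

We give two ways of eliminating processes (Sections 5.1 and 5.2) and then show that they suffice (Sections 5.3 and 5.4).

For a set $K\not\ni p$, let $R(p,K)$ be the set of processes reachable from $K$ by routes hidden from $p$. Two facts are immediate.

- **(F1)** We have $p\notin R(p,K)$. If a channel is written in $R(p,K)$ and not observed by $p$, all its observers lie in $R(p,K)$.
- **(F2)** If $q\notin R(p,K)$, every route from $K$ that is hidden from $p$ is hidden from $q$. Hence $R(p,K)\subseteq R(q,K)$.

### 5.1 Eliminating a Layer

A set $N\subseteq P$ is *final* if none of its members is earlier than a process outside it. Quantifiers within a block commute, so we may quantify $U=P\setminus N$ first.

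Let $\mathrm{in}(U)$ be the channels written in $N$ and observed in $U$. Let $\mathrm{out}(U)$ be the channels written in $U$ together with the parameter channels. The strategies of $U$ and the parameter word affect the outcome only through their *behavior*

$$T:\Sigma_{\mathrm{in}(U)}^*\to\Sigma_{\mathrm{out}(U)},$$

which gives the next outputs after each input history. Let $L(U)$ be the set of all trees $T$ of this type for which the rest of the sentence holds.

**Lemma 5.2.** *Let $C\subseteq U$ lie in one block, let $N\cup C$ be final, and let every process of $C$ observe all of $\mathrm{in}(U)$. If $L(U)$ is effectively regular, so is $L(U\setminus C)$.*

*Proof.* By duality, assume that $C$ is existential. Fix a behavior $T$ of $U\setminus C$. Under any strategies for $C$, the outputs of $C$ are a function $g$ of the history of $\mathrm{in}(U)$. Every such $g$ can be implemented, since all of $C$ observes this history.

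Take a nondeterministic automaton for $L(U)$ with transition function $\Delta$. Each transition $\tau$ maps directions to states. Define an alternating automaton with the same states and colors by

$$\Delta'(q,\lambda)=\bigvee_{c}\ \bigvee_{\tau\in\Delta(q,(\lambda,c))}\ \bigwedge_{d\in\Sigma_{\mathrm{in}(U)}}\big(\tau(d),\,(c,d)|_{\mathrm{in}(U\setminus C)}\big),$$

where $c$ ranges over the outputs of $C$. This is well defined, because each channel of $\mathrm{in}(U\setminus C)$ is written in $C$ or belongs to $\mathrm{in}(U)$. A winning strategy in the acceptance game on $T$ chooses $c$ and $\tau$ after each sequence of directions $d$. It is thus precisely a function $g$ together with an accepting run on the resulting behavior of $U$. ∎

### 5.2 Eliminating a Core

A process is *informed* if it observes all channels written by later opponents.

**Definition 5.3.** A final set $N$ is a *core* if all its members are informed. It is also a core if, up to duality, the following holds. Its first block is existential and contains a nonempty set $X\subseteq N$, the block $B_m$ is universal, and there is a set $S$ of channels, written and observed only in $X\cup B_m$, such that:

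- **(C1)** every universal process of $N$ is informed;
- **(C2)** every existential process of $N\setminus X$ observes all channels outside $S$ that are written by $X$ or by later universal processes;
- **(C3)** every $x\in X$ observes all channels of the universal processes in $N\setminus B_m$;
- **(C4)** the sets $Z(x)=R(x,B_m)$, for $x\in X$, form a chain of subsets of $X\cup B_m$, and every channel written in $Z(x)$ that $x$ does not observe lies in $S$.

We turn a core into a game with perfect information. The obstacle is $X$, which sees more than the processes quantified after it. For fixed strategies of $X$, projecting away $S$ gives an analytic winning condition, to which Borel determinacy does not apply. The next lemma avoids this. It is proved in Appendix A.

**Lemma 5.4.** *Let $V_0\subseteq\dots\subseteq V_r$ be sets of channels. For $1\le j\le r$, let a process $x_j$ observe $V_j$, which includes its own channels. Let $E$ be an ω-regular set of traces. For strategies $f$ of $x_1,\dots,x_r$, let $E(f)$ be the set of $V_0$-projections of the traces in $E$ that are consistent with $f$.*

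*One can compute a finite set $\Gamma$ and an ω-regular set $E'\subseteq(\Sigma_{V_0}\times\Gamma)^\omega$ with the following property. For $g:\Sigma_{V_0}^*\to\Gamma$, let $E'(g)$ consist of the words that lie in $E'$ when each position is annotated with the value of $g$ on the preceding prefix. Then:*

1. *for every $f$ there is a $g$ with $E'(g)\subseteq E(f)$;*
2. *for every $g$ there is an $f$ with $E(f)\subseteq E'(g)$.*

**Lemma 5.5.** *If $N$ is a core, then $L(P\setminus N)$ is effectively regular.*

*Proof.* If all of $N$ is informed, put $X=S=\emptyset$. Let $V_0$ be the set of channels outside $S$, which we call *public*.

For $x\in X$, let $V_x$ contain all channels except those written in $Z(x)$ that $x$ does not observe. By (F1), $Z(x)\subseteq Z(x')$ implies $V_{x'}\subseteq V_x$. By (C4), the sets $V_x$ therefore form a chain above $V_0$. Apply Lemma 5.4 to these enlarged views and to the set $E$ of traces that violate $\psi$.

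For a behavior $T$ of $U=P\setminus N$, consider the following game. In each step:

1. $T$ supplies the letters of $\mathrm{out}(U)$, and the existential side chooses an element of $\Gamma$.
2. The processes of $N\setminus X$ choose their public letters, in the order of their blocks.
3. The universal side chooses the public letters of $X$.

The universal side wins if the play lies in $E'$. The product with a deterministic automaton for $E'$ is a parity game. Writing the choices of one step as nested disjunctions and conjunctions gives an alternating automaton for the trees on which the existential side wins. By determinacy, it remains to show that the winner of this game wins the rest of the sentence.

*The existential side wins with a strategy $\sigma$.* Let $g$ give the choices of $\sigma$ in $\Gamma$, and take $f$ from Lemma 5.4(2).

An existential process of $N\setminus X$ knows $T$, $\sigma$ and the strategies of earlier opponents, which read only public channels. It observes the public channels of $X$ and of later opponents. So it can reconstruct the public history and the current letters of earlier blocks, and follow $\sigma$.

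A process $x\in X$ can likewise reconstruct the history of $V_x$ and follow $f$. Indeed, by (C3), a channel of $V_x$ that it does not observe is governed by $T$, by $\sigma$, or by some $x'\in X\setminus Z(x)$. In the last case (F2) gives $V_{x'}\subseteq V_x$.

The public part of the outcome is a play of $\sigma$. It lies outside $E'(g)\supseteq E(f)$, so the outcome satisfies $\psi$.

*The universal side wins with a strategy $\sigma$.* If $X=\emptyset$, the argument is symmetric. Otherwise, let $f$ be the strategies chosen for $X$, and take $g$ from Lemma 5.4(1).

Each universal process of $N\setminus B_m$ simulates the play of $\sigma$ against $g$ and the existential processes of $N\setminus X$. It computes the letters of the earlier ones and, by (C1), reads those of the later ones. It takes the letters of $X$ and of all universal processes from $\sigma$, and writes its own accordingly.

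When $B_m$ is quantified, this simulated play is fully determined. Its public trace lies in $E'(g)\subseteq E(f)$. It is therefore the projection of a trace $t$ that violates $\psi$ and is consistent with $f$. Nobody outside $X\cup B_m$ observes $S$, so $t$ is also consistent with $T$ and all other strategies chosen so far. The block $B_m$ writes its letters of $t$, which makes $t$ the outcome. ∎

### 5.3 The Structure of Tame Architectures

Call $\mathcal A$ *reduced* if:

- **(R1)** every channel written in $B_m$ is observed outside $B_m$;
- **(R2)** every final set other than $\emptyset$ and $P$ writes a channel that is observed outside it.

**Lemma 5.6.** *A reduced tame architecture has a core $N$ such that the sets $K(p)=R(p,N\cup B_{>b(p)})$, for $p\notin N$, satisfy:*

- **(L1)** *$K(p)$ contains no process earlier than $p$;*
- **(L2)** *no $p,q\notin N$ in one block have both $q\in K(p)$ and $p\in K(q)$.*

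*Proof.* If all processes are informed, take $N=P$.

For an uninformed process $p$, let $k(p)$ be the least level of a direct source hidden from $p$, and put $H(p)=R(p,B_{\ge k(p)})$. For an informed process, put $k(p)=\infty$ and $H(p)=\emptyset$. By tameness, $H(p)$ contains no earlier opponent of $p$, and no two allies satisfy both $q\in H(p)$ and $p\in H(q)$.

Let $B_i$ be the last block with an uninformed process $v$. By duality, $v$ is existential. Write $k=k(v)$ and $H=H(v)$. For $i<j<m$, each process of $B_j$ observes all channels of $B_{j+1}$. Hence all of $B_{>i}$, and all of $H$, is reachable from $B_m$.

**Step 1: Recorder and auditor.** There are a universal $w\in B_k$ and an existential $d\in H$ that satisfy (A2), with a record route hidden from every process outside $H$.

If $k<m$, let $w$ write a channel that $v$ does not observe, and take $d\in B_{k+1}$.

If $k=m$, any existential $d\in H$ will do, with a route that witnesses $d\in H$. Such a $d$ exists. Indeed, consider a channel of $B_m$ that $v$ does not observe. If $m>i+1$, then $B_{m-1}$ observes it. If $m=i+1$, then by (R1) it has an observer outside $B_m$. This observer lies in $H$, so it is not an earlier opponent of $v$ and must be existential.

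**Step 2: The core.** We distinguish two cases.

*Case A: $H\subseteq B_{\ge i}$.* Put $h=i$ and $X=S=\emptyset$. We note that $v$ is reachable from $B_m$. Otherwise $v$ would observe no channel written in $H\cup B_{i+1}$. Then $k=i+1$, and by (F1) the final set $H$ would violate (R2).

*Case B: $H$ meets a block before $B_i$.* Let $B_h$ be the first such block. It is existential. Put $X=H\cap B_h$, and let $S$ be the set of channels written in $H$ that $v$ does not observe.

Some route from $B_{\ge k}$ to $X$ is hidden from all processes outside $H$. As there is no tip-off, we obtain:

(∗) No source of level at most $k$ is hidden from a universal process between $B_h$ and $B_i$.

Fix $y\in B_{h+1}$. We establish three claims.

(a) *We have $k=m=i+1$ and $H=X\cup B_m$.* Suppose that $H$ has an existential process later than $B_h$. Then we can choose $b(d)>h$ in Step 1.

If $v$ observes a channel written in $H$, it is reachable from $B_m$. Then $(v,w,d)$ is an audited source of level $\min(i,b(d))$ hidden from $y$, contradicting (∗).

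If not, no channel written in $H$ is observed outside $H$. A channel of $d$ is then a direct source hidden from $y$. Moreover, $X$ is reachable from $B_m$ within $H$. This is a tip-off.

So all existential processes of $H$ lie in $B_h$. By Step 1, this excludes both $k<m$ and $m>i+1$. The claim follows. By (∗), all universal processes later than $B_h$ are informed.

(b) *Every existential $e\in B_{>h}$ has $k(e)=m$ and $H(e)=H$.* Since $e\notin H$, it does not observe $S$. Thus $k(e)\le m$ and $H\subseteq H(e)$.

Suppose that $v\in H(e)$. The informed process $y$ observes the channels of $v$, and $y\notin H(e)$. By (F1), $e$ observes them too. We obtain an audited source of level $b(e)$ hidden from $y$, with keeper $e$ and auditor $v$:

- If $k(e)<m$, the record route is a channel of $B_{k(e)}$ that $e$ does not observe. The alarm route leads from $v$ to $e$.
- If $k(e)=m$, the record route is a route from $B_m$ to $v$ hidden from $e$. The alarm route extends it to $e$.

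This contradicts (∗), so $v\notin H(e)$. It follows that $k(e)=m$ and, by (F2), that $H(e)\subseteq H$. By (F1), $e$ observes every channel outside $S$ that is written in $H$.

(c) *Conditions (C3) and (C4) hold.* For $x\in X$ we have $v\notin H(x)$, because there is no fork. Hence $k(x)\ge m$, which is (C3), and $Z(x)=H(x)\cup B_m$. By (F2), $Z(x)\subseteq H$. The absence of forks within $X$, together with (F2), makes these sets a chain. The last part of (C4) follows from (F1).

In both cases, let $N$ consist of $B_{>h}$, the set $X$, and those other processes of $B_h$ that observe the channels required by (C2). Then $N$ is a core.

**Step 3: Every process is reachable from $B_{>h}$.** Let $Z$ be the set of reachable processes. It meets $B_h$, in $v$ (Case A) or in $X$ (Case B). No channel written in $Z$ is observed outside $Z$.

If $Z\ne P$, then $Z$ is not final, by (R2). So some $x\in Z$ is earlier than some $y\notin Z$, and we can choose them in consecutive blocks. Note that $b(y)\le h$. A channel of $B_{h+1}$ (if $y$ is existential) or of $Z\cap B_h$ (if $y$ is universal) is a direct source hidden from $y$. With the route from $B_{>h}$ to $x$, it forms a tip-off. Hence $Z=P$.

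**Step 4: For each $j<h$, some source of level $j+1$ is hidden from all of $B_j$.** Recall that $B_{<h}$ is disjoint from $H$.

In Case A, every process is reachable from $B_m$, by Step 3. Use $w$ and $d$ from Step 1 and any keeper in $B_{j+1}\setminus H$. For $j+1=h$, the process $v$ is such a keeper.

In Case B, suppose first that $v$ observes a channel written in $H$. By (b), so do all existential processes of $B_{>h}$. The universal processes between $B_h$ and $B_i$ observe $v$. So again every process is reachable from $B_m$. Use $w\in B_m$ and $d\in X$ from Step 1. The keeper is any process of $B_{j+1}$ if $j+1<h$, and it is $v$ if $j+1=h$.

Otherwise, no channel written in $X$ is observed outside $H$. For $j+1=h$, such a channel is a direct source. For $j+1<h$, use it as the record route, with an auditor in $B_{h+1}$ and a keeper in $B_{j+1}$. Step 3 provides the alarm route.

**Step 5: Conditions (L1) and (L2).** Let $b(p)<h$. A violation of (L2) would be a fork with the common source from Step 4.

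For (L1), suppose that a route from $B_{>b(p)}$ is hidden from $p$ and reaches an earlier process. That process observes a channel of the route, and $p$ does not. So for some $j\le b(p)$, a process $x\in B_{j-1}$ observes a channel of the route, while a process $y\in B_j$ observes none. Divert the route to $x$ at that channel. With Step 4, this is a tip-off.

Now let $p\in B_h\setminus N$. We claim that

$$K(p)\subseteq H(p)\cup N.\tag{2}$$

In Case B we have $p\notin H$, and hence $X\subseteq H\subseteq H(p)$. By the definition of $N$, the process $p$ misses a channel $c\notin S$ that is written by $X$ or by a later universal process. The writer of $c$ lies in $H(p)$. Each existential process of $N\setminus X$ either observes $c$ or is later than its universal writer, so it lies in $H(p)$ as well. So does each universal process of $N$ that writes a channel which $p$ misses. Thus every channel of $N$ that $p$ misses is written in $H(p)$, which proves (2).

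Condition (L2) follows from (2) and the absence of forks. For (L1), suppose that a route from $B_{\ge k(p)}$ is hidden from $p$ and reaches $B_{<h}$. The block $B_{h-1}$ is disjoint from $H(p)$. So the route is hidden from $B_{h-1}$ and ends before it. This contradicts (L1) for that block. ∎

### 5.4 The Algorithm

*Proof of Proposition 5.1.* We use induction on the number of non-parameter channels. The smaller architectures below are tame, since their tip-offs and forks would also occur in $\mathcal A$.

Suppose that (R1) fails for a channel $c$. Quantifying the strategies of the last block amounts to quantifying the words on its channels. Nobody outside $B_m$ observes $c$, so we can quantify its word inside $\psi$. We then delete $c$, as well as any process or block that is left without channels.

Suppose that (R2) fails for a final set $Z$. The strategies of $P\setminus Z$ then determine the words on their channels. The processes of $Z$ are quantified afterwards, so it does not matter whether they observe these words. Apply the induction hypothesis to $Z$, with these words as additional parameters. The result is an ω-regular specification for $P\setminus Z$, to which we apply the hypothesis again.

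Finally, let $\mathcal A$ be reduced, and take $N$ from Lemma 5.6. By Lemma 5.5, $L(P\setminus N)$ is effectively regular.

By (L2) and (F2), the sets $K(p)$ within each block form a chain. Group the processes of a block that have equal $K(p)$ into a *layer*, and order the layers of the block by decreasing $K(p)$. By (L1), (F1) and (F2), the set $K(p)$ consists exactly of $N$ and the layers after that of $p$. By (F1), $p$ observes all of $\mathrm{in}(P\setminus K(p))$. Lemma 5.2 therefore eliminates the layers from last to first. What remains is $L(\emptyset)$, the required set of parameter words. ∎

## 6. Lower Bounds for Model Checking

**Proposition 6.1.** *If $\mathcal A$ is not tame, model checking for $\mathcal A$ is undecidable for LTL specifications and binary alphabets.*

Tip-offs and forks say nothing about who observes the remaining channels. We therefore design two games whose winner does not depend on whether the players see each other's moves. We then implement them in $\mathcal A$.

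### 6.1 The Stopping Game

In round $n$, player $x$ receives a secret bit $\sigma_n$. Then $x$ announces a letter $a_n$, and $y$ announces a letter $e_n$. Finally, and simultaneously, $x$ may *stop* and $y$ may *challenge*.

**Lemma 6.2.** *From a deterministic two-counter machine $M$ one can compute a first-order condition $W$ such that:*

1. *If $M$ halts, $x$ has a strategy that reads only the secrets such that, for every strategy of $y$ that reads only earlier moves, some secret word yields $W$.*
2. *If $M$ does not halt, then for every strategy of $x$ that reads secrets and earlier moves, $y$ has a fixed sequence of moves for which no secret word yields $W$.*

*Proof.* Assume that $M$ starts with empty counters, and that it empties them and tests them for zero before halting. Following the budget technique for lossy counter machines [May03], we build a machine $M'$ whose transitions increment, decrement or reset one counter.

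The machine $M'$ first increments a third counter, the *budget*, arbitrarily often. It then simulates $M$ over and over. Each increment of $M$ is paid from the budget, each decrement is refunded, and each successful zero test becomes a reset. A path from the initial state is *accepting* if it completes infinitely many simulations. It is *valid* if it never decrements an empty counter.

If $M$ halts, a large budget gives a valid accepting path. Conversely, on such a path the sum of the counters, taken between simulated instructions, never grows. So it is eventually constant. From then on only empty counters are reset, and the next full simulation is a halting run of $M$.

The letters $a_n$ and $e_n$ are transitions of $M'$. A challenge counts only if $e_n$ is a decrement. Let $W$ be the disjunction of the following conditions.

- **(W1)** For some $n$, the secrets up to round $n$ are 0, the word $a_0\cdots a_n$ is a path from the initial state, there is no challenge before round $n$, and $e_n\ne a_n$.
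- **(W2)** All secrets are 0, the word $a_0a_1\cdots$ is an accepting path, and there is no challenge.
- **(W3)** For some $\ell<n$ and some counter $c$, we have $\sigma_0\cdots\sigma_n=0^\ell10^{n-\ell}$. The transition $e_\ell$ increments $c$, the transition $e_n$ decrements $c$, and no $e_j$ in between resets $c$. In round $n$, $y$ challenges and $x$ stops for the first time.

For (1), fix a valid accepting path $\rho$. Match each decrement $n$ with a separate earlier increment $\ell(n)$ of the same counter, with no reset of that counter in between. Player $x$ announces $\rho$. It stops in round $n$ exactly if $\rho_n$ is a decrement and the first secret 1 arrived in round $\ell(n)$.

Run $y$ against the secret word $0^\omega$. If it follows $\rho$ and never challenges, (W2) holds. Otherwise, let $n$ be the first round in which it deviates or challenges. If $e_n\ne\rho_n$, then (W1) holds. If not, use the secret word $0^{\ell(n)}10^\omega$. Player $y$ sees no difference before its challenge, so (W3) holds.

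For (2), let $\rho$ be what $x$ announces on $0^\omega$ when $y$ echoes every announcement and never challenges. If $\rho$ is not an accepting path, $y$ plays $\rho$ without challenging, and all three conditions fail.

Otherwise $\rho$ is invalid. So there are a counter $c$ and an interval without resets of $c$ that starts at the beginning or just after such a reset, and that has more decrements than increments of $c$. For each increment $\ell$ of $c$ in this interval, consider the first stop of $x$ on $0^\ell10^\omega$ when $y$ plays $\rho$ without challenging. Some decrement $n$ of $c$ in the interval is none of these stops.

Let $y$ play $\rho$ and challenge only in round $n$. This does not affect the moves of $x$ up to and including round $n$. Again all three conditions fail. ∎

### 6.2 The Two-Prover Game

Fix a deterministic Turing machine. In round $n$, the prover $p$ receives a secret letter $\alpha_n$ and the prover $q$ receives $\beta_n$. The secrets range over the letters of padded configurations and an end marker #. Then both provers write one bit simultaneously.

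The condition $W$ requires all bits to be 0 before the first round in which a # occurs. Suppose that both secrets are # in that round. Let $c$ and $c'$ be the words that $p$ and $q$ received before, and let $a$ and $a'$ be their bits. Then $W$ also requires:

- $a=1$ if $c$ is the initial configuration, and $a=0$ if $c$ is halting;
- $a=a'$ if $c=c'$;
- $a\le a'$ if $c'$ is the successor of $c$.

This condition is first-order.

**Lemma 6.3.** *If the machine does not halt, the provers can ensure $W$ by reading only their own secrets. If it halts, an adversary can violate $W$, even if the provers see each other's earlier bits. The adversary can choose $\beta$ from the strategy of $p$ alone, and then $\alpha$ from both strategies.*

*Proof.* In the first case, each prover writes 0 until its first #. It then answers 1 exactly if it has received a reachable configuration.

In the second case, pad the halting run $c_0,\dots,c_s$ to a common length. Let $a(c)$ be the answer of $p$ to $c$ when all earlier bits are 0. An earlier 1 violates $W$ anyway. If $a(c_0)=0$ or $a(c_s)=1$, send that configuration to both provers.

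Otherwise $a(c_j)=1$ and $a(c_{j+1})=0$ for some $j$. Send $c_{j+1}$ to $q$. Send $c_j$ to $p$ if $q$ would answer 0, and send $c_{j+1}$ if it would answer 1. ∎

### 6.3 Implementing a Leak

Divide time into rounds of equal length, each a fixed sequence of *slots*. In a slot, one process writes one letter, coded in bits, on one channel, and all other channels carry 0. The only exception is the slot in which the two players write one bit each simultaneously. Every round opens with 110 on all channels, and every data bit is followed by a 0. This makes the slots first-order definable.

A leak is implemented by the following slots, which precede the moves of the players.

1. **Record.** A secret letter, the *record*, is written on the direct source. For an audited source, $w$ writes it on the record route, along which it is forwarded.
2. **Audit** (audited sources only). The auditor writes *accept* or *alarm*. The first process of the alarm route repeats this verdict, and it is forwarded to $u$. After an alarm, $u$ answers with a letter. The side of $w$ wins if the answer equals the record, and the side of $d$ wins otherwise.
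3. **Delivery.** The first process of the delivery route repeats the record, and it is forwarded to the recipient.

A *fault* is any departure from this schedule, including an illegal code or a wrong repetition. The first fault or completed alarm decides the specification. A fault loses for the side that commits it, with ties broken arbitrarily. A run without faults and alarms is *clean*, and on it $W$ decides. The whole specification is first-order, and hence expressible in LTL.

**Lemma 6.4.** *Let the source have level $k$, and let no process with a free move outside these slots be later than $B_k$.*

1. *The side of $B_k$ can choose any secret word when $B_k$ is quantified, and ensure that it wins by a fault or alarm, or that the run is clean and has this secret word.*
2. *The other side can ensure that it wins by a fault or alarm, or that the run is clean.*

*Neither restricts the free moves of the players.*

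*Proof.* Staying silent and forwarding require only observation. Everything else is computed by simulation. A clean history is determined by the secrets and the strategies for the free moves. So it is known to every process in $B_{\ge k}$ that knows the secrets so far.

Given this history, the auditor learns the next record from the record route or, being later than $w$, from the strategy of $w$. By (A3), the first process of the alarm route knows the strategies of $w$ and $d$, so it can compute the verdict.

For (1), let $\sigma_n$ be the chosen letter. The processes of this side record, answer and deliver $\sigma_n$, as far as they have these roles. If the auditor belongs to this side, it raises an alarm exactly when the record differs from $\sigma_n$. If it does not, the recorder belongs to this side. Either way the side wins every alarm, and without an alarm the record is $\sigma_n$.

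For (2), we define a *due letter* for each round from the strategies of $B_k$.

- For a direct source, it is the letter that the writer will write.
- If $u\in B_k$, it is the answer that $u$ would give to an alarm. By (A2), this does not depend on the record.
- Otherwise $d\in B_k$. The due letter is the first record that $d$ would accept.

In the first two cases we choose arbitrarily if the process would commit a fault. In the third case, $w$ belongs to our side and is later than $u$. If $d$ would accept no record, $w$ records the answer of $u$, and our side wins in this round.

Otherwise, our processes record and deliver the due letter. If the auditor is ours, then $u\in B_k$, and it raises an alarm exactly when the record is not the due letter. Our side wins every alarm, and without an alarm the record is the due letter. All our processes in $B_{\ge k}$ can compute this letter, so they continue to know the secrets. ∎

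### 6.4 Lower Bound Proofs

*Proof of Proposition 6.1.* Suppose that there is a tip-off past $y$ to $x$. By duality, $x$ is existential. Implement the stopping game with this leak.

On clean runs, the observations of $x$ are determined by the secrets and the moves. Those of $y$ are determined by the moves alone. So their strategies induce strategies of the stopping game, which we complete arbitrarily where they would commit a fault. If $M$ halts, the existential side wins by Lemmas 6.2(1) and 6.4(1), because the source is later than $y$. Otherwise the universal side wins by Lemmas 6.2(2) and 6.4(2).

Now suppose that there is a fork but no tip-off. By duality, $p$ and $q$ are existential. We implement the two-prover game.

If the leaks share a source, it issues the pairs $(\alpha_n,\beta_n)$, and each delivery route carries one component. On clean runs, neither prover observes the secret of the other. By Lemmas 6.3 and 6.4, the sentence holds exactly if the machine does not halt.

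Otherwise, let $s_p$ and $s_q$ be the direct sources hidden from $p$ and $q$. By symmetry, assume that their levels satisfy $k_p\le k_q$. We issue $\alpha$ on $s_q$ and deliver it to $p$. The writer of $s_p$ writes $\beta$ on that channel as a free move. Lemma 6.4 applies at level $k_q$. It remains to let $q$ learn $\beta$.

- If $q$ observes $s_p$, it reads $\beta$.
- If it does not and $k_p>b(q)$, then $s_p$ is hidden from both provers. It can serve as a common source, so the previous case applies.
- If $k_p<b(q)$, the writer of $s_p$ is an earlier opponent of $q$. As there is no tip-off, it observes neither $s_q$ nor the route to $p$. Up to the first #, the word $\beta$ therefore depends only on its strategy, provided the provers write 0. So $q$ computes $\beta$.

Thus the existential side wins if the machine does not halt. If it halts, the universal side wins by Lemma 6.3, since it chooses $\beta$ after $p$ is fixed and $\alpha$ after both provers are fixed. ∎

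Propositions 5.1 and 6.1 together prove Theorem 3.4.

## 7. Related Work

**Hyperproperties in Multi-Agent Systems.** HyperATL\* resolves paths incrementally, and its authors motivate this by the undecidability of HyperLTL synthesis [BF23, FHL+18]. They later introduced HyperSL and its decidable fragment HyperSL[SPE], in which consecutive parts of the prefix serve separate paths. They argue that this is the largest decidable fragment defined by the quantification structure [BF24]. Theorem 4.1 settles that question for every prenex shape. The boundary lies somewhat further out, because sequential paths may share variables. The game automaton in Lemma 5.5 adapts their construction from words to trees.

**Distributed Synthesis.** Undecidability for incomparable information and decidability for hierarchies go back to Peterson and Reif [PR79] and Pnueli and Rosner [PR90]. The closest predecessor of Theorem 3.4 is the classification of Finkbeiner and Schewe [FS05], which is its two-block case. Lemma 5.2 is a variant of the pipeline constructions in [KV01, FS05]. The two-prover game follows the classical consistency tests, and resembles the consensus games of Berwanger and van den Bogaard [BB15].

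**Strategy Logics with Imperfect Information.** Coordination Logic [FS10] and the hierarchical instances of Strategy Logic [BMM+21] allow arbitrary alternation, provided that observations grow towards the inside. Architectures with this property are tame. Example 2 shows that it is not necessary. These logics also nest strategy quantifiers below temporal operators, which we do not consider.

**Counting and Pruning.** Chatterjee and Doyen [CD14] showed that a pure strategy facing a less informed opponent must keep track of how many histories the opponent confuses. They prove decidability for reachability objectives. The stopping game combines this effect with the undecidability of recurrence in lossy and reset counter machines [May03]. The representatives in Appendix A are inspired by the pruning of run graphs of Büchi automata [MS95, KW08].

## 8. Conclusion

Forks and tip-offs are the only obstacles to model checking a prenex sentence about synchronous strategies with perfect recall, in which each strategy controls one process. For prenex HyperSL, where strategies are also shared between paths, the incremental evaluation behind HyperATL\* is essentially the only decidable discipline.

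We have not determined the exact complexity of each tame architecture. The frontier for weaker specifications, such as safety, and for strategies shared within arbitrary architectures also remains open.

## References

- [BB15] D. Berwanger, M. van den Bogaard. Consensus game acceptors. DLT 2015.
- [BF23] R. Beutner, B. Finkbeiner. HyperATL\*: A logic for hyperproperties in multi-agent systems. *LMCS* 19(2), 2023.
- [BF24] R. Beutner, B. Finkbeiner. Hyper Strategy Logic. AAMAS 2024. arXiv:2403.13741.
- [BMM+21] R. Berthon, B. Maubert, A. Murano, S. Rubin, M. Y. Vardi. Strategy logic with imperfect information. *ACM TOCL* 22(1), 2021.
- [CD14] K. Chatterjee, L. Doyen. Partial-observation stochastic games: How to win when belief fails. *ACM TOCL* 15(2), 2014.
- [CS10] M. R. Clarkson, F. B. Schneider. Hyperproperties. *J. Computer Security* 18(6), 2010.
- [EJ91] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
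- [FHL+18] B. Finkbeiner, C. Hahn, P. Lukert, M. Stenger, L. Tentrup. Synthesizing reactive systems from hyperproperties. CAV 2018.
- [FS05] B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.
- [FS10] B. Finkbeiner, S. Schewe. Coordination logic. CSL 2010.
- [Kam68] H. Kamp. *Tense Logic and the Theory of Linear Order.* PhD thesis, UCLA, 1968.
- [KV01] O. Kupferman, M. Y. Vardi. Synthesizing distributed systems. LICS 2001.
- [KW08] D. Kähler, T. Wilke. Complementation, disambiguation, and determinization of Büchi automata unified. ICALP 2008.
- [May03] R. Mayr. Undecidable problems in unreliable computations. *TCS* 297, 2003.
- [MS95] D. E. Muller, P. E. Schupp. Simulating alternating tree automata by nondeterministic automata. *TCS* 141, 1995.
- [PR79] G. L. Peterson, J. H. Reif. Multiple-person alternation. FOCS 1979.
- [PR90] A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.

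## Appendix A. Proof of Lemma 5.4

For $r=0$, let $\Gamma$ be a singleton and project $E$ to $V_0$.

**One process.** Let $r=1$. Project $E$ to $V_1$, and take a deterministic parity automaton with states $Q$ for the result. Let $\Gamma$ be the set of *tables*, which are maps from $Q$ to the outputs of $x_1$.

A word $\pi$ annotated with tables $\gamma_0\gamma_1\cdots$ belongs to $E'$ if it is the projection of an accepted $V_1$-trace $t$ in which $x_1$ writes $\gamma_n(q_n)$ at every time $n$. Here $q_n$ is the state after the first $n$ letters of $t$. This set is ω-regular.

For (2), let $f$ apply the table given by $g$ to the current state. Then $E(f)\subseteq E'(g)$.

For (1), assign to each finite $V_1$-history $h$ a vector $\kappa(h)$ with one entry per color $c$:

- If $c$ is odd, $\kappa_c(h)$ is minus the number of times at which the run on $h$ sees $c$.
- If $c$ is even, $\kappa_c(h)$ is the sum of $2^{-n}$ over these times $n$.

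Order the vectors lexicographically, with the least color most significant. For a $V_0$-history $\rho$ and a state $q$, consider the $V_1$-histories that are consistent with $f$, project to $\rho$ and lead to $q$. Let $h(\rho,q)$ be one with a maximal vector. Put $g(\rho)(q)=f(h(\rho,q))$, and choose arbitrarily if there is no such history.

Let $\pi\in E'(g)$, with witness $t$ and run $q_0q_1\cdots$. By induction on $n$, the history $h_n=h(\pi(0)\cdots\pi(n-1),q_n)$ exists, and $h_n\,t(n)$ is a candidate for $h_{n+1}$. Hence

$$\kappa(h_{n+1})\ \ge\ \kappa(h_n\,t(n)).\tag{3}$$

Let $e$ be the least color that occurs infinitely often in the run. It is even. For large $n$, appending $t(n)$ leaves the entries below $e$ unchanged and does not decrease entry $e$. Infinitely often it increases entry $e$.

By (3), there is thus a least color $c\le e$ for which $\kappa_c(h_n)$ is not eventually constant, and this sequence is eventually non-decreasing. A non-decreasing sequence of non-positive integers is eventually constant, so $c$ is even.

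By compactness, a subsequence of the $h_n$ converges to a trace $t'$. It is consistent with $f$ and projects to $\pi$. Each odd color below $c$ occurs boundedly often in the $h_n$, and so finitely often in $t'$.

By continuity, $\kappa_c(t')=\lim_n\kappa_c(h_n)$, and this limit strictly exceeds $\kappa_c(h_n)$ for all large $n$. If $c$ occurred only finitely often in $t'$, every $h_n$ that agrees with $t'$ on a long enough prefix would satisfy $\kappa_c(h_n)\ge\kappa_c(t')$. This is a contradiction, so $c$ occurs infinitely often. Hence $t'$ is accepted, and $\pi\in E(f)$.

**Several processes.** For $r>1$, apply the case of one process to $x_r$, with $V_{r-1}$ in place of $V_0$. Consistency with the strategies of $x_1,\dots,x_{r-1}$ depends only on the $V_{r-1}$-projection, so both inclusions persist when we impose it. The tables are a function of the $V_{r-1}$-history. We may therefore treat them as an additional channel that is written and observed only by $x_{r-1}$. The induction hypothesis for the remaining $r-1$ processes completes the proof. ∎
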